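\documentclass{llncs}
\usepackage{amssymb,amsmath,latexsym}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newcommand{\etal}{\emph{et~al.}}
\newcommand{\fd}{Fr\'echet distance}
\newcommand{\fm}{Fr\'echet matching}
\renewcommand{\paragraph}[1]{\smallskip\noindent{\bfseries\sffamily #1.}}
\let\doendproof\endproof
\renewcommand\endproof{~\hfill\qed\doendproof}

\title{A Short Proof that Locally Correct\\ Fr\'echet Matchings Exist}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A matching between two curves is locally correct if it realizes the \fd\ of every pair of subcurves that it matches. Buchin, Buchin, Meulemans, and Speckmann showed that any two polygonal curves have such a matching. We prove their theorem by a single exchange argument: record one crossing with each grid line of the free space diagram, sort the distances at these crossings, and minimize the sorted list lexicographically. The proof uses no induction on the curves, no critical events, and no general position. The same exchange also recovers their $O(N^3 \log N)$ time bound for curves with $N$ edges in total.
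\end{abstract}

\section{Introduction}\label{sec:introduction}

The \fd\ judges a matching between two curves by its worst pair of matched points. Away from that pair, an optimal matching may be much looser than necessary. Buchin, Buchin, Meulemans, and Speckmann~\cite{bbms} therefore asked for a matching that stays optimal when it is restricted to any part of the traversal, and called it \emph{locally correct}. Their main theorem says that such a matching exists for all polygonal curves.

Their proof is an induction that splits the curves at critical events of the free space diagram. Since several events may occur at the same distance, it first extracts a minimal ``realizing set'' of events. It also needs a stronger induction hypothesis, in which the first and last cell play a special role, and a case analysis for subcurves that extend across a split.

\paragraph{Results}
In Section~\ref{sec:lcm} we prove the same theorem without splitting the curves. A matching that is not locally correct has a part that can be replaced by a better one. All that is needed, then, is a quantity that attains a minimum and drops under every such replacement. We obtain one by describing a matching by one point on each grid line. A replacement has to cross the same grid lines as the part it replaces, so the old and new distances can be compared one for one. The proof consists of two short lemmata and uses only convexity, compactness, and the intermediate value theorem.

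Section~\ref{sec:algorithm} is not needed for existence. It shows that our first lemma also leads to an algorithm with the $O(N^3 \log N)$ running time of~\cite{bbms}. We do not revisit the separate algorithm in~\cite{bbms} for the discrete \fd.

\paragraph{Related work}
The free space diagram and its convexity within cells are due to Alt and Godau~\cite{ag}. The idea closest to ours is Rote's lexicographic \fm~\cite{rote}. Under speed constraints, it minimizes the time spent above each distance threshold, with priority for larger thresholds. For curves in general position it is unique and can be computed in polynomial time. We also give priority to larger distances, but we compare lists of $N$ numbers instead of functions of a threshold. This makes the existence of an optimum immediate, also for degenerate curves. Minimizing a sorted list over a compact set is a classical device: Schmeidler~\cite{schmeidler} used it to obtain the nucleolus of a game. A lexicographic criterion has also been applied to mappings between graphs~\cite{bt}.

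Har-Peled~\etal~\cite{hrr} compute recursively optimal (``retractable'') bottleneck paths in finite graphs, and approach the continuous problem by repeatedly refining the curves. Conradi~\etal~\cite{chr} make this refinement exact by inserting monotonicity events. Beurskens~\etal~\cite{bosv} prove an analogue of the existence theorem for merge trees by an explicit construction.

\section{Preliminaries}\label{sec:prelims}

\paragraph{Curves}
Let $P : [0,m] \to \mathbb{R}^d$ and $Q : [0,n] \to \mathbb{R}^d$ be polygonal curves with $m$ and $n$ edges, that is, continuous maps that are affine between consecutive integers. We write $N = m+n$.

\paragraph{Free space diagrams}
The \emph{diagram} of $P$ and $Q$ is the rectangle $[0,m] \times [0,n]$, together with the continuous function
\[ f(x,y) = |P(x) - Q(y)|. \]
On each \emph{cell} $(i,j)$, the square $[i-1,i] \times [j-1,j]$, the function $f$ is the norm of an affine map and hence convex. For two points of the diagram, $u \leq v$ means that the inequality holds in both coordinates. The points are \emph{comparable} if $u \leq v$ or $v \leq u$. A \emph{path} is a continuous map from a compact interval to the diagram that is non-decreasing in this order. Any two points on a path are thus comparable.

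\paragraph{\fm s}
A \emph{matching} is a path $\mu = (\sigma,\theta)$ from $(0,0)$ to $(m,n)$, parametrized over $[0,1]$. For $a \leq b$, it matches the subcurve $P_\sigma[a,b]$, which is $P$ restricted to $[\sigma(a),\sigma(b)]$, to the analogous subcurve $Q_\theta[a,b]$. Let $d_\mu[a,b] = \max_{a \leq t \leq b} f(\mu(t))$. The \emph{\fd}\ is $\delta_\text{F}(P,Q) = \inf_\mu d_\mu[0,1]$, and a matching that attains the infimum is a \emph{\fm}. For matched subcurves this definition reads
\begin{equation}\label{eq:sub}
\delta_\text{F}(P_\sigma[a,b], Q_\theta[a,b]) = \inf_\rho \, \max_t f(\rho(t)),
\end{equation}
where $\rho$ ranges over the paths from $\mu(a)$ to $\mu(b)$. In particular, this distance is at most $d_\mu[a,b]$.

\section{Locally correct \fm s}\label{sec:lcm}

The following definition and theorem are those of Buchin~\etal~\cite{bbms}.

\begin{definition}[Local correctness]
A matching $\mu = (\sigma,\theta)$ of $P$ and $Q$ is \emph{locally correct} if $d_\mu[a,b] = \delta_\text{F}(P_\sigma[a,b], Q_\theta[a,b])$ whenever $0 \leq a \leq b \leq 1$.
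\end{definition}
Taking $a=0$ and $b=1$ shows that such a matching is a \fm.

\begin{theorem}\label{thm:main}
Every two polygonal curves $P$ and $Q$ admit a locally correct \fm.
\end{theorem}
If $m=0$ or $n=0$, then all paths with the same endpoints have the same image, and every matching is locally correct. From now on, let $m,n \geq 1$.

\paragraph{Gates and chains}
The \emph{gates} of the diagram are its inner grid lines, $\{i\} \times [0,n]$ and $[0,m] \times \{j\}$ for integers $0<i<m$ and $0<j<n$, and the two corners $\{(0,0)\}$ and $\{(m,n)\}$. We number them $G_1, \ldots, G_N$ in any order. They have the following property.
\begin{quote}
$(*)$ If a gate contains a point $w$ with $u \leq w \leq v$, then every path from $u$ to $v$ meets this gate.
\end{quote}
For a grid line this is the intermediate value theorem. For a corner, $w$ must equal $u$ or $v$.

A \emph{chain} is a tuple $z \in G_1 \times \cdots \times G_N$ of pairwise comparable points, which need not be distinct. Joining these points in increasing order by line segments gives a matching $\mu_z$. Each segment lies within one cell. Otherwise its endpoints would be strictly on opposite sides of an inner grid line. The chain point on that line, being comparable to both, would then come strictly between them in the order.

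\paragraph{Existence}
A chain $z'$ \emph{improves} a chain $z$ if there is a non-empty set $S$ of indices such that
\begin{equation}\label{eq:improve}
z'_k = z_k \text{ for all } k \notin S \qquad\text{and}\qquad \max_{k \in S} f(z'_k) < \max_{k \in S} f(z_k).
\end{equation}
Theorem~\ref{thm:main} follows at once from the next two lemmata.

\begin{lemma}\label{lem:exchange}
If a chain $z$ cannot be improved, then $\mu_z$ is locally correct.
\end{lemma}
\begin{proof}
Suppose that $\mu = \mu_z$ violates local correctness on $[a,b]$. Let $u = \mu(a)$, $v = \mu(b)$, and $M = d_\mu[a,b]$. By~\eqref{eq:sub}, there is a path $\rho$ from $u$ to $v$ on which $f < M$. Let $S = \{ k : u \leq z_k \leq v \}$.

The part of $\mu$ from $u$ to $v$ is polygonal and $f$ is convex on each of its segments, so $f$ takes the value $M$ at one of its vertices. This vertex is neither $u$ nor $v$, as these lie on $\rho$. Hence $f(z_k) = M$ for some $k \in S$.

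For each $k \in S$, use $(*)$ to choose a point $z'_k \in G_k$ on $\rho$. For $k \notin S$, let $z'_k = z_k$. Then~\eqref{eq:improve} holds. Each point with $k \notin S$ lies on $\mu$ before $u$ or after $v$, so it is comparable to every point of $\rho$. Thus $z'$ is a chain, and it improves $z$.
\end{proof}

\begin{lemma}\label{lem:minimum}
Some chain cannot be improved.
\end{lemma}
\begin{proof}
Chains exist, because any matching meets all gates by $(*)$. They form a compact set, because comparability is a closed condition. The \emph{profile} of a chain $z$ is the list $f(z_1), \ldots, f(z_N)$, sorted from largest to smallest. Each entry of the profile is continuous in $z$. Minimize the first entry, among the minimizers minimize the second, and so on. Every step leaves a non-empty compact set, so some chain $z$ has a lexicographically smallest profile.

An improvement of $z$, with $M = \max_{k \in S} f(z_k)$, would keep the entries larger than $M$ as they are and reduce the number of entries equal to $M$. It would therefore have a smaller profile, which is impossible.
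\end{proof}
This completes the proof of Theorem~\ref{thm:main}. As in~\cite{bbms}, the matching is piecewise linear: it has at most $N-1$ segments, each within one cell.

\section{Algorithm for locally correct \fm s}\label{sec:algorithm}

By Lemma~\ref{lem:exchange}, it suffices to compute any chain that cannot be improved. Algorithm~\ref{alg:chain} does so by fixing a distance bound for one gate per round. This follows the usual scheme for lexicographic min-max problems (see for example~\cite{mps}). We assume that $d$ is constant and use the real RAM with square roots. We also assume $mn>1$, since otherwise there is only one chain.

\begin{theorem}\label{thm:algorithm}
Algorithm~\ref{alg:chain} returns a locally correct \fm\ of $P$ and $Q$, and can be implemented in $O((m+n)\, mn \log(mn))$ time.
\end{theorem}

The algorithm maintains a set $U$ of indices and a bound $\varepsilon_k$ for each $k \notin U$. A chain $z$ is \emph{admissible} if $f(z_k) \leq \varepsilon_k$ for all $k \notin U$. Its \emph{cost} is the largest pair $(f(z_k),k)$ with $k \in U$. Such pairs are compared lexicographically, so the index serves only to break ties.

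\begin{algorithm}
\caption{$\texttt{FixGates}(P,Q)$}\label{alg:chain}
\begin{algorithmic}[1]
\STATE $U \leftarrow \{1, \ldots, N\}$
\WHILE{$U \neq \emptyset$}
  \STATE $(\varepsilon, r) \leftarrow$ the minimal cost of an admissible chain \label{line:min}
  \STATE $\varepsilon_r \leftarrow \varepsilon$; \ $U \leftarrow U \setminus \{r\}$
\ENDWHILE
\RETURN $\mu_z$ for any admissible chain $z$
\end{algorithmic}
\end{algorithm}

\paragraph{Correctness}
The admissible chains form a compact set and there are finitely many indices, so the minimum in line~\ref{line:min} exists as long as some chain is admissible. A chain attaining it is still admissible after the round, and has a lower cost if another round follows. Hence the algorithm is well defined, and the pairs $(\varepsilon_r,r)$ strictly decrease from round to round.

\begin{lemma}\label{lem:correct}
The final chain $z$ of Algorithm~\ref{alg:chain} cannot be improved.
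\end{lemma}
\begin{proof}
Suppose that a chain $z'$ and a set $S$ satisfy~\eqref{eq:improve}. Consider the start of the first round that removes an index $r \in S$ from $U$. At this moment $S \subseteq U$, so $z'$ is admissible. For $k \in U \setminus S$ we have $(f(z'_k),k) \leq (\varepsilon_k,k) < (\varepsilon_r,r)$. For $k \in S$ we have $f(z'_k) < \max_{l \in S} f(z_l) \leq \max_{l \in S} \varepsilon_l = \varepsilon_r$. Thus $z'$ costs less than the minimum $(\varepsilon_r,r)$ of this round, a contradiction.
\end{proof}

\paragraph{Testing a cost}
A \emph{door} is a side shared by two cells. A \emph{staircase} is a sequence of cells from cell $(1,1)$ to cell $(m,n)$ in which every step goes right or up. It passes exactly one door of each inner grid line. Hence a non-decreasing sequence of points on its doors, together with the two corners, is a chain. Every chain arises in this way. To see this, sort it with the corners first and last, breaking other ties arbitrarily. If the point of the gate $x=i$ is preceded by the points of exactly $j-1$ horizontal gates, then it lies on the door between cells $(i,j)$ and $(i+1,j)$. Horizontal gates are symmetric.

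We can now test whether some admissible chain has cost at most $(\varepsilon,r)$. The requirement on gate $G_k$ is $f \leq \varepsilon_k$ if $k \notin U$. For $k \in U$ it is $f \leq \varepsilon$ if $k \leq r$, and $f < \varepsilon$ if $k>r$. Call the points that meet it \emph{allowed}. On each door they form an interval, by convexity.

We check the two corners and propagate reachable intervals as Alt and Godau do~\cite{ag}, recording whether their endpoints are included. All allowed points on the doors of cell $(1,1)$ are reachable. In any other cell, an allowed point $w$ of the right or top door is reachable exactly if the left or bottom door has a reachable point $w' \leq w$. The test succeeds if a door of cell $(m,n)$ has a reachable point. This takes constant time per cell, so $O(mn)$ time in total, and tracing back yields a chain. With $U = \emptyset$, the same procedure finds the final chain.

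\paragraph{Execution time}
In line~\ref{line:min} we first find $\varepsilon$, using tests with $r=N$. The allowed intervals are then closed and do not shrink as $\varepsilon$ grows. Consider two doors, possibly equal, that are vertical and in one row, or horizontal and in one column. Their \emph{critical value} is the least $\varepsilon \geq 0$, if any, for which there are allowed points $w' \leq w$ on the earlier and the later door, respectively. It depends only on one edge, two vertices, and at most two fixed bounds, and takes constant time to compute.

Along a staircase, points on consecutive doors of different orientation are automatically in order. A run of parallel doors has a non-decreasing choice of allowed points exactly if each pair in the run does: on each door, take the largest lower endpoint seen so far in the run. Hence the required $\varepsilon$ is a critical value, $f(0,0)$, or $f(m,n)$.

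We keep these candidates in a balanced search tree. Initially there are $O((m+n)\,mn)$ of them. Fixing a bound affects only the $O(mn)$ pairs with a door on that gate. We insert their new values, and leave the old ones, which do no harm. The tree thus always has $O((m+n)\,mn)$ entries. One binary search in the tree finds $\varepsilon$. A second one over $1, \ldots, N$ finds $r$, much like the search over concurrent events in~\cite{bbms}. Building the tree takes $O((m+n)\,mn\log(mn))$ time, and each of the $m+n$ rounds takes $O(mn\log(mn))$ time. Together with Lemmata~\ref{lem:exchange} and~\ref{lem:correct}, this proves Theorem~\ref{thm:algorithm}.

\section{Conclusion}\label{sec:conclusion}

Once a matching is described by one point per gate, local correctness follows from an extremal choice. A chain with a lexicographically smallest profile exists, and any violation of local correctness would give a smaller profile. Ties between distances need no special treatment in this argument.

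\paragraph{Future work}
Our algorithm avoids parametric search, at the price of storing a cubic number of candidates. It also repeats the propagation from scratch in every test, although only one bound is fixed per round. Reusing this work might lead to a subcubic running time.

\end{document}
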